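\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
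\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\otmin}{\otimes_{\min}}
\newcommand{\dpr}{^{\prime\prime}}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\wbar}{\overline{w}}
\newcommand{\Qtil}{\widetilde{Q}}

\begin{document}

\title[Strong solidity of free Araki--Woods factors]{A short proof of strong solidity for free Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boutonnet, Houdayer and Vaes that free Araki--Woods factors are strongly solid. The argument takes place in the standard form of the factor and uses neither the continuous core nor a deformation. It applies to every diffuse $\sigma$-finite von Neumann algebra that has the complete metric approximation property and satisfies the strong condition (AO).
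\end{abstract}

\subjclass[2020]{46L10, 46L54, 46L36}
\keywords{Free Araki--Woods factors; Strong solidity; Weak compactness; Type ${\rm III}$ factors}

\maketitle

\section{Introduction}

A von Neumann algebra acting on a Hilbert space $K$ is called \emph{amenable}, or injective, when it is the range of a norm one projection defined on $\rB(K)$. Amenable factors have been well understood since Connes's work \cite{Co75}. One way to study a nonamenable factor is to ask how its amenable subalgebras can sit inside it. For the free group factors, Voiculescu \cite{Vo95} showed that there is no Cartan subalgebra, and Ozawa \cite{Oz03} showed that they are \emph{solid}: diffuse subalgebras have amenable relative commutants. Ozawa and Popa \cite{OP07} then established the following property, which implies both results.

\begin{definition}
A diffuse von Neumann algebra $M$ is \emph{strongly solid} if, whenever $Q \subset M$ is diffuse, amenable and the range of a faithful normal conditional expectation, the group $\cN_M(Q) = \{u \in \cU(M) \mid uQu^* = Q\}$ generates an amenable von Neumann algebra.
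\end{definition}

Shlyakhtenko's free Araki--Woods factors $\Gamma(H_\R,U)\dpr$ \cite{Sh96} are indexed by orthogonal representations $U$ of $\R$. They are free group factors when $U$ is trivial and are of type ${\rm III}$ otherwise. Houdayer and Ricard \cite{HR10} proved that they have the complete metric approximation property (CMAP) and no Cartan subalgebra. The purpose of this paper is to give a simpler proof of the next result, which is due to Boutonnet, Houdayer and Vaes \cite{BHV15}.

\begin{mainthm}
Let $U : \R \curvearrowright H_\R$ be an orthogonal representation on a real Hilbert space of dimension at least $2$. Then $\Gamma(H_\R,U)\dpr$ is strongly solid.
\end{mainthm}

The weak compactness method of \cite{OP07} requires a trace. For that reason, the proof in \cite{BHV15} moves to a finite corner of the continuous core. Normalizing unitaries then become partial isometries that need not preserve the trace on the center of the subalgebra, and the main work in \cite{BHV15} is to extend weak compactness to those. The proof is completed with a malleable deformation and Popa's intertwining theory. The later theorems of Ding and Tan \cite{DT25} and of Isono \cite{Is26} on $q$-Araki--Woods factors also rest on the weak compactness argument of \cite{BHV15}. A different approach, in \cite{HJKN24}, gives stronger solidity properties by means of $1$-bounded entropy and strong convergence of random matrices.

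Our proof needs no trace, and so it dispenses with the core and with stable normalizers. It uses no deformation and no intertwining theory either. Only two properties of $M = \Gamma(H_\R,U)\dpr$ enter. One is the CMAP. The other is that the right creation operators generate a nuclear C$^*$-algebra $\cT$ that commutes modulo compact operators with the generators of $M$.

Here is an outline. Let $Q \subset M$ be diffuse, amenable and with expectation. It suffices to construct a unital completely positive (ucp) map $\Theta : \cT \to \cN_M(Q)'$ that fixes the generators of $M'$, and we may assume that $Q' \cap M \subset Q$. We apply the construction of \cite{OP07} to \emph{every} vector $\eta \in \rL^2(M)$, instead of to a trace vector. This gives a vector $\zeta(\eta)$ in an ultrapower of $\rL^2(Q) \ot \rL^2(M)$, and for $T \in \cT$ the function
\[
\eta \mapsto \langle (1 \ot T)\zeta(\eta), \zeta(\eta) \rangle
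\]
is invariant under $\cN_M(Q)$ by construction. The map $\zeta$ is defined by taking square roots and is not linear. The new observation is that \emph{the displayed function is nevertheless a quadratic form}. Its operator is $\Theta(T)$. The reason is that $Q \cup M'$ has abelian commutant. Hence, up to a positive central factor, every vector can be approximately reached from a fixed one by a unitary in $\mathrm{C}^*(Q,M')$, and square roots behave well under both operations.

Several ingredients come from earlier work. The functionals and their square roots are those of \cite[Theorem 3.5]{OP07}, and evaluating the underlying maps at other vectors already appears in \cite[Section 4]{Oz10}. Weak compactness was combined with conditions of Akemann--Ostrand type in \cite{CS11, PV12, Is12, Is26}. The reduction to $Q' \cap M \subset Q$ is the one made in \cite{BHV15}. Lemma \ref{lem.solid} is the solidity theorem of \cite{Oz03, VV05}, which we reprove in a few lines by Ozawa's averaging argument.

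\section{Preliminaries}

\subsection{Background on $\sigma$-finite von Neumann algebras}

Subalgebras are unital, and \emph{with expectation} means being the range of a faithful normal conditional expectation. We write $\cZ(N)$ for the center of $N$ and $\rK(K)$ for the compact operators on $K$.

Let $(N,\rL^2(N),J_N,\rL^2(N)^+)$ be a standard form \cite{Ha75}. Denote by $\rho^{1/2} \in \rL^2(N)^+$ the vector representing $\rho \in N_*^+$, and by $U_\alpha$ the canonical implementation of $\alpha \in \Aut(N)$. We have the Powers--St{\o}rmer inequality
\begin{equation}\label{eq.PS}
\|\rho_1^{1/2} - \rho_2^{1/2}\|^2 \leq \|\rho_1 - \rho_2\|
\end{equation}
and, for $w \in \cU(N)$ and $z \in \cZ(N)^+$, the identities
\begin{equation}\label{eq.roots}
\begin{gathered}
(\rho \circ \alpha^{-1})^{1/2} = U_\alpha \, \rho^{1/2}, \qquad
\rho(z^2 \,\cdot\,)^{1/2} = z \, \rho^{1/2}, \\
\rho(w^* \cdot w)^{1/2} = w J_N w J_N \, \rho^{1/2}.
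\end{gathered}
\end{equation}
The standard form of $N_1 \ovt N_2$ is $\rL^2(N_1) \ot \rL^2(N_2)$, with conjugation $J_{N_1} \ot J_{N_2}$, and $U_{\alpha \ot \id} = U_\alpha \ot 1$. If $\mu = |\mu|(\,\cdot\, v)$ is the polar decomposition of $\mu \in N_*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.abs}
\bigl\| \mu - |\mu| \bigr\|^2 \leq \|\mu\| \; |\mu|\bigl((v-1)^*(v-1)\bigr) \leq 2\|\mu\| \bigl(\|\mu\| - \real \mu(1)\bigr).
\end{equation}

From now on, $M$ is a $\sigma$-finite von Neumann algebra acting on $\rL^2(M)$, and $J = J_M$. The same space is a standard form for $M' = JMJ$. Suppose that $P \subset M$ is globally invariant under the modular group $\sigma^\vphi$ of a faithful normal state $\vphi$. By Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}, $P$ acts standardly on the closure of $P\vphi^{1/2}$, with the restriction of $J$ as conjugation. Compression to this subspace is therefore a ucp map from $P'$ to $JPJ$ that is the identity on $JPJ$.

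\begin{lem}\label{lem.Haar}
Let $Q \subset M$ be diffuse and with expectation. There are a faithful normal state $\vphi$ on $M$ and a unitary $a \in Q$ with the following properties.
\begin{itemize}
\item[$(1)$] $Q$ is globally invariant under $\sigma^\vphi$, and $a$ belongs to the centralizer of $\vphi$. In particular, $aJaJ\vphi^{1/2} = \vphi^{1/2}$.
\item[$(2)$] Every state on $\rB(\rL^2(M))$ that is invariant under $\Ad a$, or under $\Ad JaJ$, vanishes on the compact operators.
\end{itemize}
\end{lem}

\begin{proof}
Every diffuse $\sigma$-finite von Neumann algebra has a faithful normal state with diffuse centralizer \cite[Lemma 2.1]{HU15}. Take such a state $\psi$ on $Q$, and a unitary $a$ in its centralizer with $\psi(a^k) = 0$ for all $k \neq 0$. Then $\vphi = \psi \circ \rE_Q$ satisfies (1), where $\rE_Q$ is the given expectation.

Put $\xi = \vphi^{1/2}$ and let $e$ be the projection onto $\C\xi$. The vectors $a^k\xi$ are orthonormal, so $\sum_{k=1}^n a^k (yey^*) a^{-k} \leq \|y\|^2$ for all $y \in M'$ and all $n$. Hence an $\Ad a$-invariant state vanishes on every $yey^*$. These operators span a dense subspace of $\rK(\rL^2(M))$, because $\xi$ is cyclic for $M'$. Conjugating by $J$ gives the statement for $JaJ$.
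\end{proof}

\subsection{Amenability and approximation properties}

We use the following classical facts; see \cite{Co75, EL77} and \cite[Section 3.8 and Chapter 9]{BO08}. A von Neumann algebra $Q \subset \rB(K)$ is amenable if and only if $Q'$ is. In that case, the multiplication map extends to a $*$-homomorphism $Q \otmin Q' \to \rB(K)$. The bidual of a nuclear C$^*$-algebra is injective.

We say that $M$ has the \emph{CMAP} if $\id_M$ is the pointwise ultraweak limit of a net of normal, finite rank, completely contractive maps $M \to M$.

\begin{df}[Houdayer--Isono, \cite{HI15}]\label{def.AO}
$M$ satisfies the \emph{strong condition (AO)} if there are a weakly dense unital C$^*$-subalgebra $\cA \subset M$ and a nuclear C$^*$-algebra $\cT \subset \rB(\rL^2(M))$ such that
\[
J\cA J \subset \cT \quad\text{and}\quad [\cT,\cA] \subset \rK(\rL^2(M)).
\]
\end{df}

In \cite{HI15}, the condition is written in terms of $J\cT J$.

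\subsection{Free Araki--Woods factors}\label{sec.FAW}

We recall the construction of \cite{Sh96}. Let $H$ be the complexification of $H_\R$, with conjugation $I$. Write $U_t = A^{{\rm i}t}$ and put $K_\R = (2/(1+A^{-1}))^{1/2} H_\R$. On the full Fock space $\cF(H) = \C\Omega \oplus \bigoplus_{n \geq 1} H^{\ot n}$, let $\ell(\xi)$ and $r(\xi)$ be the operators of tensoring by $\xi \in H$ on the left and on the right. Set
\[
\cA = \mathrm{C}^*\bigl(1, \, \ell(\xi) + \ell(\xi)^* \mid \xi \in K_\R\bigr), \qquad M = \Gamma(H_\R,U)\dpr = \cA\dpr .
\]
This algebra is diffuse when $\dim H_\R \geq 2$. The vector $\Omega$ is cyclic and separating for $M$, and its modular conjugation is given by $J(\xi_1 \ot \cdots \ot \xi_n) = I\xi_n \ot \cdots \ot I\xi_1$. Thus $J\ell(\xi)J = r(I\xi)$.

It is known that $M$ satisfies the strong condition (AO) \cite[Appendix]{HI15}, and the verification is short. Put $\cT = \mathrm{C}^*(r(\eta) \mid \eta \in H)$, so that $J\cA J \subset \cT$. This algebra is nuclear, being an inductive limit of Cuntz--Toeplitz algebras \cite{Cu77}. Moreover, $[r(\eta),\ell(\xi)] = 0$ and $[r(\eta)^*,\ell(\xi)]$ is a multiple of the projection onto $\C\Omega$. So $[\cT,\cA]$ consists of compact operators.

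By \cite[Theorem A]{HR10}, $M$ has the CMAP. No separability assumption is needed here. Indeed, the separable invariant subspaces of $H_\R$ give an increasing net of free Araki--Woods subalgebras, and the vacuum preserving expectations onto them converge pointwise to $\id_M$.

\section{Normalizers in $\sigma$-finite von Neumann algebras}

\subsection{A criterion for amenability}

In this subsection, $M$ satisfies the strong condition (AO), and $\cA$, $\cT$ are as in Definition \ref{def.AO}. The first lemma uses the familiar device of embedding a von Neumann algebra as a summand of a bidual (compare \cite{DP23}).

\begin{lem}\label{lem.criterion}
Let $P \subset M$ be globally invariant under the modular group of a faithful normal state. If there is a ucp map $\Theta : \cT \to P'$ that is the identity on $J\cA J$, then $P$ is amenable.
\end{lem}

\begin{proof}
Extend $\Theta$ to a normal ucp map $\cT^{**} \to P'$. On $(J\cA J)^{**} \subset \cT^{**}$, this extension is a normal $*$-homomorphism onto $M'$. So it has a right inverse $\iota : M' \to \cT^{**}$ that is a (possibly nonunital) $*$-homomorphism. Since $\cT^{**}$ is injective, $\iota$ extends to a completely positive contraction on $\rB(\rL^2(M))$. The composition
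\[
\rB(\rL^2(M)) \overset{\iota}{\longrightarrow} \cT^{**} \overset{\Theta}{\longrightarrow} P' \longrightarrow JPJ,
\]
whose last arrow is the compression of Section 2.1, is a norm one projection onto $JPJ$.
\end{proof}

\begin{lem}[Solidity]\label{lem.solid}
If $Q \subset M$ is diffuse and with expectation, then $D = Q' \cap M$ is amenable.
\end{lem}

\begin{proof}
Take $\vphi$ and $a$ from Lemma \ref{lem.Haar} and put $\xi = \vphi^{1/2}$. Note that $D$ is globally invariant under $\sigma^\vphi$. Let $\Theta$ be a pointwise ultraweak cluster point of the maps $\frac1n \sum_{k=1}^n \Ad a^k$ on $\rB(\rL^2(M))$. It is ucp, and bimodular over $\{a\}' \supset D \cup M'$. The state $\chi = \langle \Theta(\cdot)\xi,\xi \rangle$ is $\Ad a$-invariant, so $\chi([T,x]) = 0$ for $T \in \cT$ and $x \in \cA$. Since $\chi|_M = \vphi$, we have $|\chi([T,x])| \leq \|T\| (\|x\xi\| + \|x^*\xi\|)$ for $x \in M$. By $*$-strong density, $\chi([T,x]) = 0$ for all $x \in M$. Thus, for $d \in D$ and $y \in J\cA J$,
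\[
\langle [\Theta(T),d] \, y\xi, y\xi \rangle = \chi([y^*Ty,d]) = 0 .
\]
Hence $\Theta(\cT) \subset D'$, and Lemma \ref{lem.criterion} applies.
\end{proof}

\subsection{Weak compactness without a trace}

Let $Q \subset M$ be amenable. Put $N = Q \ovt M'$, acting standardly on $\rL^2(N) = \rL^2(Q) \ot \rL^2(M)$, and write $\wbar = J_N w J_N$ for $w \in N$. By amenability of $Q$, there is a $*$-homomorphism
\[
\pi : Q \otmin M' \to \rB(\rL^2(M)), \qquad \pi(x \ot y) = xy .
\]
For $u \in \cN_M(Q)$, let $U_u \in \cU(\rL^2(Q))$ be the canonical implementation of $\Ad u|_Q$. We let $\rB(\rL^2(N))$ act diagonally on the Hilbert space ultrapowers of $\rL^2(N)$.

\begin{prop}[Weak compactness]\label{prop.WC}
Assume that $M$ has the CMAP. There are an ultrapower $\cK$ of $\rL^2(N)$ and a continuous map $\zeta : \rL^2(M) \to \cK$ such that, for all $\eta \in \rL^2(M)$,
\begin{itemize}
\item[$(1)$] $\langle c \, \zeta(\eta), \zeta(\eta) \rangle = \langle \pi(c)\eta,\eta \rangle$ for $c \in Q \otmin M'$;
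\item[$(2)$] $\zeta(u\eta) = (U_u \ot 1) \, \zeta(\eta)$ for $u \in \cN_M(Q)$;
\item[$(3)$] $\zeta(z\eta) = (z \ot 1) \, \zeta(\eta)$ for $z \in \cZ(Q)^+$;
\item[$(4)$] $\zeta(\pi(w)\eta) = w \wbar \, \zeta(\eta)$ for $w \in \cU(Q \otmin M')$.
\end{itemize}
\end{prop}

\begin{proof}
The algebra $M' = JMJ$ also has the CMAP. Let $(\theta_i)_{i \in \Lambda}$ be a net witnessing this, and let $\om$ be a cofinal ultrafilter on $\Lambda$. All limits below are taken along $\om$, and $\cK$ is the corresponding ultrapower. Since $\theta_i$ is normal and of finite rank, $\id \ot \theta_i$ maps $N$ into the algebraic tensor product of $Q$ and $M'$. We get normal complete contractions
\[
\Phi_i = \pi \circ (\id \ot \theta_i) : N \to \rB(\rL^2(M)), \qquad \Phi_i(x \ot y) = x \, \theta_i(y),
\]
and $\Phi_i(c) \to \pi(c)$ ultraweakly for all $c \in Q \otmin M'$. Define
\[
\mu_i^\eta = \langle \Phi_i(\cdot)\eta,\eta \rangle \in N_* \quad\text{and}\quad \zeta(\eta) = \bigl( |\mu_i^\eta|^{1/2} \bigr)_i \in \cK .
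\]
As $\|\mu_i^\eta\| \leq \|\eta\|^2$ and $\mu_i^\eta(1) \to \|\eta\|^2$, inequality \eqref{eq.abs} gives
\begin{equation}\label{eq.positive}
\lim_i \bigl\| \mu_i^\eta - |\mu_i^\eta| \bigr\| = 0 .
\end{equation}
This proves (1). Together with \eqref{eq.PS}, it also shows that
\[
\|\zeta(\eta) - \zeta(\eta')\|^2 \leq \lim_i \|\mu_i^\eta - \mu_i^{\eta'}\| \leq (\|\eta\| + \|\eta'\|) \, \|\eta - \eta'\| ,
\]
so that $\zeta$ is continuous.

By \eqref{eq.positive}, \eqref{eq.PS} and \eqref{eq.roots}, properties (2), (3) and (4) follow respectively from the relations
\[
\mu_i^{u\eta} = \mu_i^\eta \circ (\Ad u^* \ot \id), \qquad \mu_i^{z\eta} = \mu_i^\eta((z^2 \ot 1) \,\cdot\,),
\]
\[
\lim_i \bigl\| \mu_i^{\pi(w)\eta} - \mu_i^\eta(w^* \cdot w) \bigr\| = 0 .
\]
The first two hold on elementary tensors, because $u$ and $z$ commute with $\theta_i(M')$. They then hold on $N$ by normality. For the third, consider the map
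\[
\Phi : \ell^\infty(\Lambda,N) \to \rB(\rL^2(M)), \qquad \Phi((X_i)_i) = \lim_i \Phi_i(X_i) \quad \text{(ultraweakly)}.
\]
It is unital and completely contractive, hence ucp. It sends the constant unitary $w$ to the unitary $\pi(w)$, so $w$ lies in its multiplicative domain. Therefore
\[
\lim_i \bigl( \mu_i^{\pi(w)\eta}(X_i) - \mu_i^\eta(w^* X_i w) \bigr) = 0
\]
for every bounded family $(X_i)_i$ in $N$. It remains to choose each $X_i$ in the unit ball so that it norms the difference of the two functionals.
\end{proof}

\subsection{Consequences of weak compactness}

The next lemma shows that properties (3) and (4) determine $\zeta$ from a single value when $Q' \cap M \subset Q$.

\begin{lem}\label{lem.transitive}
Let $\pi$ be a representation of a unital C$^*$-algebra $\cC$ on a Hilbert space $K$, with cyclic vector $\xi$. Assume that $Z = \pi(\cC)'$ is abelian. Then the set $\{\pi(w) z \xi \mid w \in \cU(\cC), \, z \in Z^+\}$ is dense in $K$.
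\end{lem}

\begin{proof}
It suffices to approximate $\eta = \pi(c)\xi$ for $c \in \cC$. We have $\langle x\eta,\eta \rangle \leq \|c\|^2 \langle x\xi,\xi \rangle$ for $x \in Z^+$. The Radon--Nikodym theorem gives $z \in Z^+$ such that $\eta$ and $z\xi$ define the same functional on $Z$. Hence $xz\xi \mapsto x\eta$, for $x \in Z$, defines a partial isometry in $Z' = \pi(\cC)\dpr$. Its initial and final projections are abelian in $Z'$, since an abelian von Neumann algebra with a cyclic vector is maximal abelian. In particular they are finite, so the partial isometry extends to a unitary $v \in Z'$ \cite[Proposition V.1.38]{Ta02}. We have $vz\xi = \eta$. Writing $v = \exp({\rm i}h)$ and applying Kaplansky's density theorem to $h = h^* \in Z'$, we see that $v$ is a strong limit of unitaries $\pi(w)$ with $w \in \cU(\cC)$.
\end{proof}

\begin{prop}\label{prop.main}
Assume that $M$ has the CMAP and satisfies the strong condition (AO). Let $Q \subset M$ be amenable with $Q' \cap M \subset Q$, and assume that $Q$ contains a diffuse subalgebra that is with expectation in $M$. Then there is a ucp map $\Theta : \cT \to \cN_M(Q)'$ that is the identity on $J\cA J$.
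\end{prop}

\begin{proof}
Apply Lemma \ref{lem.Haar} to the diffuse subalgebra to get $\vphi$ and $a \in \cU(Q)$, and put $\xi = \vphi^{1/2}$. Take $\zeta$ from Proposition \ref{prop.WC}. By property (1), the formula
\[
V \pi(c)\xi = c \, \zeta(\xi), \qquad c \in Q \otmin M',
\]
defines an isometry $V : \rL^2(M) \to \cK$, and $V\pi(c) = cV$. The ucp map
\[
\Theta(T) = V^*(1 \ot T)V, \qquad T \in \cT,
\]
is therefore the identity on $J\cA J$.

Consider the ideal $\cI = \rB(\rL^2(Q)) \otmin \rK(\rL^2(M))$ of $\rB(\rL^2(Q)) \otmin \rB(\rL^2(M))$. Since $\pi(a \ot JaJ)\xi = \xi$, the unitary $a \ot JaJ$ fixes $\zeta(\xi) = V\xi$. So the state $\langle (1 \ot \,\cdot\,)\zeta(\xi),\zeta(\xi) \rangle$ on $\rB(\rL^2(M))$ is $\Ad JaJ$-invariant, and it vanishes on the compact operators by Lemma \ref{lem.Haar}. It follows that $\cI\zeta(\xi) = 0$. As $\cI$ is an ideal, we get $\cI V = 0$.

\smallskip
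\noindent
{\bf Claim.} For all $T \in \cT$ and $\eta \in \rL^2(M)$, we have
\begin{equation}\label{eq.quadratic}
\langle \Theta(T)\eta,\eta \rangle = \langle (1 \ot T)\zeta(\eta),\zeta(\eta) \rangle .
\end{equation}

Put $\cC = Q \otmin J\cA J$. The vector $\xi$ is cyclic for $\pi(\cC)$, and $\pi(\cC)' = Q' \cap M = \cZ(Q)$. Both sides of \eqref{eq.quadratic} are continuous in $\eta$. By Lemma \ref{lem.transitive}, we may thus assume that $\eta = \pi(w)z\xi$ with $w \in \cU(\cC)$ and $z \in \cZ(Q)^+$. Properties (3) and (4) give
\[
\zeta(\eta) = \wbar \, w (z \ot 1) \, \zeta(\xi) = \wbar \, V\eta .
\]
The unitary $\wbar$ belongs to $\rB(\rL^2(Q)) \otmin \cA$, so it commutes with $1 \ot T$ modulo $\cI$. Since $\cI V = 0$, we obtain $V^* \wbar^* (1 \ot T) \wbar \, V = \Theta(T)$, and the claim follows.

\smallskip
By property (2), the right hand side of \eqref{eq.quadratic} is unchanged when $\eta$ is replaced by $u\eta$ with $u \in \cN_M(Q)$. Hence $u^*\Theta(T)u = \Theta(T)$.
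\end{proof}

\begin{rem}
In \cite[Proposition 3.6]{BHV15}, the lack of an invariant trace is compensated by Radon--Nikodym derivatives $\Delta_x$ and by explicitly constructed operators $T(v)$, together with their algebraic approximations. The elements $z$ and $w$ of Lemma \ref{lem.transitive} play a similar role here, but we only need to know that they exist.
\end{rem}

\section{Proof of the Main Theorem}

By Section \ref{sec.FAW}, free Araki--Woods factors satisfy the hypotheses of the following theorem. The main theorem is therefore a special case of it.

\begin{thm}\label{thm.general}
Let $M$ be a diffuse $\sigma$-finite von Neumann algebra that has the CMAP and satisfies the strong condition (AO). Then $M$ is strongly solid.
\end{thm}

\begin{proof}
Let $Q \subset M$ be diffuse, amenable and with expectation, and put $P = \cN_M(Q)\dpr$. Choose a faithful normal state $\vphi$ whose modular group leaves $Q$ globally invariant. It then leaves $\cN_M(Q)$, and hence $P$, globally invariant.

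By Lemma \ref{lem.solid}, $D = Q' \cap M$ is amenable. So is $\Qtil = Q \vee D$. Indeed, take conditional expectations $\rE_1$ and $\rE_2$ of $\rB(\rL^2(M))$ onto $D'$ and $Q'$. Then $\rE_1$ is $Q$-bimodular, so $\rE_1 \circ \rE_2$ is a norm one projection onto $Q' \cap D' = \Qtil'$.

We have $\Qtil' \cap M \subset D \subset \Qtil$ and $\cN_M(Q) \subset \cN_M(\Qtil)$. Proposition \ref{prop.main}, applied to $\Qtil$, gives a ucp map $\cT \to \cN_M(\Qtil)' \subset P'$ that is the identity on $J\cA J$. By Lemma \ref{lem.criterion}, $P$ is amenable.
\end{proof}

\section{Further remarks on stable strong solidity}

The stable normalizer of $Q \subset M$ is the von Neumann algebra generated by
\[
s\cN_M(Q) = \{x \in M \mid xQx^* \subset Q \text{ and } x^*Qx \subset Q\}.
\]
In \cite{BHV15}, the amenability of stable normalizers is a step towards the main theorem. In our approach it is a consequence, because Theorem \ref{thm.general} applies equally well to infinite algebras.

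\begin{cor}
Let $M$ be as in Theorem \ref{thm.general}, for instance a free group factor or a free Araki--Woods factor. Then $s\cN_M(Q)\dpr$ is amenable for every diffuse amenable $Q \subset M$ with expectation.
\end{cor}

\begin{proof}
Write $\ell^2 = \ell^2(\N)$. The algebra $M_\infty = M \ovt \rB(\ell^2)$ has the CMAP. On its standard form $\rL^2(M) \ot \ell^2 \ot \overline{\ell^2}$, the C$^*$-algebras
\[
\C 1 + \cA \otmin \rK(\ell^2) \ot 1 \quad\text{and}\quad \C 1 + \cT \otmin 1 \otmin \rK(\overline{\ell^2})
\]
witness the strong condition (AO). So $M_\infty$ is strongly solid. The conclusion follows from the known identity
\[
s\cN_M(Q)\dpr \ovt \rB(\ell^2) = \cN_{M_\infty}(Q \ovt \rB(\ell^2))\dpr ,
\]
valid for every $\sigma$-finite $Q \subset M$; see \cite[Lemma 3.2]{FSW10} or \cite[Lemma 3.4]{BHV15}.
\end{proof}

\end{document}
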